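\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\renewcommand{\thesubsection}{\arabic{subsection}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\gro}{\mathfrak{o}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\Be}{B_{\even}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Detgr}{\operatorname{Det}_{\mathrm{gr}}}
\newcommand{\detE}{\operatorname{det}_E}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Arg}{\mathbf{Arg}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\TRS}{T^{\mathrm{RS}}}
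\newcommand{\TTur}{T^{\mathrm{comb}}}
\newcommand{\hL}{\widehat{L}_1}
\newcommand{\du}{\frac{d}{du}}

\begin{document}

\title[Comparison theorem for the refined analytic torsion]
{A Short Proof of the Comparison Theorem for the Refined Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kappeler computed the quotient of their refined analytic torsion
by Turaev's torsion in a neighborhood of the acyclic unitary representations.
We give a short proof of their formula. When a flat connection is deformed with
its determinant kept fixed, the logarithmic derivatives of the two torsions
differ by local terms, and these terms vanish. The proof uses neither the
Bismut-Zhang theorem nor the Witten deformation, and it applies at singular
points of the space of representations. The holomorphy of the refined torsion
is obtained as a consequence.

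\smallskip\noindent{\bf R\'esum\'e.} Nous donnons une d\'emonstration courte du
th\'eor\`eme de Braverman et Kappeler qui compare la torsion analytique
raffin\'ee \`a celle de Turaev, sans recourir au th\'eor\`eme de Bismut-Zhang.
\end{abstract}
\maketitle

\subsection*{Introduction}
Let $M$ be a closed connected oriented manifold of odd dimension. An acyclic
representation $\alpha$ of $\pi_1(M)$ has a Turaev torsion $\TTur_\alpha$
\cite{Tu,FT}. If $\alpha$ is close to an acyclic unitary representation, it also
has a refined analytic torsion $T_\alpha$, introduced by Braverman and Kappeler
\cite{BK1,BK2}. Their comparison theorem says that $T_\alpha/\TTur_\alpha$ is an
explicit function of $\det\alpha$, up to a locally constant factor of modulus
one. The precise statement is in \S\ref{SS:statement}.

We prove this theorem by differentiating along a path of flat connections. The
derivative of a torsion is the supertrace of $\dot\n$ composed with a contraction
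of the complex, and any contraction may be used. The de Rham complex has a
contraction which is the sum of a combinatorial one and an operator supported
near the diagonal. Near the diagonal a flat bundle cannot be told from a trivial
one, so the second summand sees only $\tr\dot\n$. On $E\oplus E^*$ this trace is
zero.

Apart from standard facts about heat kernels, $\zeta$-functions and de Rham
theory, we quote three classical results, stated in \S\ref{SS:classical}. They are
the duality for Turaev's torsion, the Atiyah-Patodi-Singer formula for Hermitian
line bundles, and the Cheeger-M\"uller theorem for unitary representations. The
last one is a special case of the comparison theorem, and we do not reprove it.
It serves only to show that the locally constant factor has modulus one. No
result of \cite{BK1,BK2} is used.

The original proof compares $|T_\alpha|$ with the Ray-Singer torsion of a
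non-unitary connection. It then compares the latter with $|\TTur_\alpha|$ by the
Bismut-Zhang theorem \cite{BZ}, in the form of \cite[Th.~10.2]{FT}, and shows
separately that $T_\alpha$ is holomorphic. None of these three steps occurs
below. Braverman and Vertman \cite{BV} avoid the Bismut-Zhang theorem by analytic
continuation from the unitary representations. Their argument takes the
holomorphy of $T_\alpha$ as known, and it requires a unitary representation which
is a non-singular point of the space of representations. The comparison theorems
of \cite{BK3,SZ,CM} rest on \cite{BZ} or on the Witten deformation. They also cover
non-acyclic representations and determine the modulus on components with no
unitary point, which we do not attempt.

Several ideas are borrowed. Chaubet and Dang \cite{CD} compared a dynamical
torsion with Turaev's by writing both derivatives as supertraces and changing the
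contraction. We follow this scheme, with the heat semigroup and Whitney forms in
place of their Anosov and gradient flows. Whitney forms were applied to torsion by
M\"uller \cite{Mu}, and the passage to $E\oplus E^*$ is taken from Farber and
Turaev \cite{FT}. Lemma~\ref{L:factor} and Proposition~\ref{P:Y} are versions of
results of \cite{BK2} and \cite{Gi}, proved again here. The step which replaces
the Bismut-Zhang theorem is Proposition~\ref{P:Z}.

\subsection{The odd signature operator}\label{SS:operator}
Write $\dim M=m=2r-1$ and fix a Riemannian metric $g$. Let $(E,\n)$ be a flat
complex vector bundle and put $\Omega=\Omega^\bullet(M,E)$. We denote by $N$ the
operator equal to $k$ in degree $k$, and set $\Str A=\Tr\big((-1)^NA\big)$. All
brackets are graded commutators. The operator $J=i^r(-1)^{k(k+1)/2}*$ on $k$-forms
satisfies $J^2=1$ and $JNJ=m-N$. Set
\[
  B=J\n+\n J,\qquad \n^\sharp=J\n J,\qquad \Delta=B^2=[\n,\n^\sharp].
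\]
Then $\Delta$ commutes with $\n$, $J$ and $N$. We call $\n$ \emph{admissible} if
the restriction $\Be$ of $B$ to even forms is bijective. Since $J$ commutes with
$B$ and reverses parity, $B$ and $\Delta$ are then bijective too. The
pseudodifferential operator $K=\n^\sharp\Delta^{-1}$ satisfies
\begin{equation}\label{E:K}
  [\n,K]=1.
\end{equation}
Hence $\n$ is acyclic, and $K\n$, $\n K$ are complementary projections onto
$\Omega_+=\Ker\n^\sharp$ and $\Omega_-=\Ker\n$. Both subspaces are $B$-invariant.
We write $B^\pm$ for the restriction of $B$ to $\Omega_\pm^{\even}$.

Let $\Rep$ be the algebraic set of representations
$\alpha:\pi_1(M)\to GL_n(\CC)$, let $(E_\alpha,\n_\alpha)$ be the flat bundle
$\widetilde M\times_\alpha\CC^n$, and put
\[
  V_g=\{\alpha\in\Rep:\ \n_\alpha\text{ is admissible}\}.
\]
For unitary $\alpha$ the operator $\Delta$ is the Hodge Laplacian. So $V_g$
contains the set $\Rep_0^u$ of acyclic unitary representations.

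Nearby representations can be placed on one bundle. Choose
$\chi\in C_c^\infty(\widetilde M)$ whose translates add up to $1$. The function
$\sum_\gamma\chi(\gamma^{-1}x)\,\alpha(\gamma)\alpha_0(\gamma)^{-1}$ defines a
bundle map $E_{\alpha_0}\to E_\alpha$. It is the identity for $\alpha=\alpha_0$,
hence invertible for $\alpha$ near $\alpha_0$. The pull-back of $\n_\alpha$ depends
continuously on $\alpha$ in the $C^\infty$-topology, and smoothly along smooth
paths. In particular, $V_g$ is open.

\subsection{The graded determinant and its square}\label{SS:det}
Let $\n$ be admissible. The leading symbol of $B$ is symmetric, so its spectrum is
discrete and lies in a horizontal strip. Choose $\theta\in(-\pi,0)$ such that the
line $e^{i\theta}\RR$ misses the spectrum. Complex powers of $\pm B$ are taken with
arguments in $(\theta,\theta+2\pi)$, and those of $\Delta$ with arguments in
$(2\theta,2\theta+2\pi)$. As usual, $\zeta(s,A)=\Tr A^{-s}$ and
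$\log\Det A=-\zeta'(0,A)$. A change of $\theta$ alters finitely many logarithms of
eigenvalues by multiples of $2\pi i$, so it does not affect $\Det A$.

Let $\Delta_k=\Delta|_{\Omega^k}$, and let a dot denote the derivative in a
parameter $u$. We use the following standard facts, cf.\ \cite{Se} and
\cite[Ch.~2 and~9]{BGV}.
\begin{enumerate}
\item[\textbf{(Z1)}] For $A=\pm\Be$ or $A=\Delta_k$, the function $\zeta(s,A)$ is
meromorphic and regular at $0$. It is continuous in continuous families and smooth
in smooth ones, with $\dot\zeta(s,A)=-s\Tr(\dot AA^{-s-1})$.
\item[\textbf{(Z2)}] For a bundle endomorphism $b$, the trace $\Tr(be^{-t\Delta})$
has an asymptotic expansion in the powers $t^{j-m/2}$, $j=0,1,\dots$, as $t\to0$.
Since $m$ is odd, $\zeta(0,\Delta_k)=0$.
\item[\textbf{(Z3)}] For a pseudodifferential operator $A$, the difference
\[
  \Gamma(s)\Tr(A\Delta^{-s})-\int_0^1t^{s-1}\Tr(Ae^{-t\Delta})\,dt
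\]
extends to an entire function of $s$.
\end{enumerate}
The last fact is the Mellin formula. The finitely many eigenvalues outside a narrow
sector around the positive axis do no harm, because their contributions to the two
terms have the same poles and residues.

The graded determinant and the \emph{refined analytic torsion} are
\begin{equation}\label{E:T}
  \Detgr(\Be)=\frac{\Det(B^+)}{\Det(-B^-)},\qquad
  T_\alpha=e^{i\psi}\,\Detgr\big(\Be(\n_\alpha)\big),\quad\alpha\in V_g.
\end{equation}
Here $e^{i\psi}$ is the correction for the metric anomaly in \cite[Def.~1]{BK1}.
By its definition $\psi$ is real and does not depend on $\alpha$, and nothing else
about it will matter. The sign in front of $B^-$ is discussed in
Remark~\ref{R:sign}. Set
\[
  Y=\frac{\Det(\Be)}{\Det(-\Be)},\qquad
  Z=\prod_{k=0}^m\Det(\Delta_k)^{(-1)^{k+1}k}.
\]
The number $Z$ is the torsion studied by Cappell and Miller \cite{CM}.

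\begin{Lem}\label{L:factor}
We have $\Detgr(\Be)^2=YZ$, and $T_\alpha$ is continuous on $V_g$. If $\n$ is
Hermitian, then $\Detgr(\Be)=\TRS e^{-i\pi\eta}$, where $\TRS=Z^{1/2}>0$ is the
Ray-Singer torsion and $\eta=\frac12\eta(0,\Be)\in\RR$.
\end{Lem}

\begin{proof}
For $\lambda\notin e^{i\theta}\RR$, one of the numbers $\pm\lambda$, say $\mu$, has
its argument in $(\theta,\theta+\pi)$, and the other is $e^{i\pi}\mu$. Therefore
\begin{align}
  \lambda^{-s}+(-\lambda)^{-s}&=(1+e^{-i\pi s})\,(\lambda^2)^{-s/2},
  \label{E:plus}\\
  \lambda^{-s}-(-\lambda)^{-s}&=(1-e^{-i\pi s})\,\lambda\,(\lambda^2)^{-(s+1)/2}.
  \label{E:minus}
\end{align}
By functional calculus both identities hold with $B$ in place of $\lambda$.

Put $z_k(s)=\zeta(s,\Delta|_{\Omega_+^k})$. The isomorphism
$\n:\Omega_+^{k-1}\to\Omega_-^k$ commutes with $\Delta$, so
$\zeta(s,\Delta_k)=z_k+z_{k-1}$. Thus the $\zeta$-functions
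$\zeta_+=\sum_{k\text{ even}}z_k$ and $\zeta_-=\sum_{k\text{ odd}}z_k$ of $\Delta$
on $\Omega_\pm^{\even}$ are integer combinations of the $\zeta(s,\Delta_k)$. In
particular they vanish at $0$, and
$\zeta_+-\zeta_-=\sum_k(-1)^{k+1}k\,\zeta(s,\Delta_k)$. By \eqref{E:plus},
\begin{align*}
  \zeta(s,B^+)-\zeta(s,-B^-)
   &=\zeta(s,\Be)-(1+e^{-i\pi s})\,\zeta_-(s/2)\\
   &=-\zeta(s,-\Be)+(1+e^{-i\pi s})\,\zeta_+(s/2).
\end{align*}
The first line and (Z1) give the continuity. Adding the two lines and
differentiating at $0$, we get $2\log\Detgr(\Be)=\log Y+\log Z$.

If $\n$ is Hermitian, then $B$ is self-adjoint and $\log Z$ is real. By
\eqref{E:minus}, $\zeta(s,\Be)-\zeta(s,-\Be)=(1-e^{-i\pi s})\,\eta(s,\Be)$, whence
$\log Y=-2\pi i\eta$.
\end{proof}

\subsection{Turaev's torsion and three classical results}\label{SS:classical}
Choose a smooth triangulation of $M$, and let $b_\sigma$ be the barycenter of a
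simplex $\sigma$. Let $(C,\partial)$ be the cochain complex with coefficients in
$E$, so that $C^k=\bigoplus_{\dim\sigma=k}E_{b_\sigma}$. An Euler structure $\eps$
is represented by paths from a base point to the points $b_\sigma$. Transporting a
non-zero vector of $\det E$ along these paths gives a volume element of each $C^k$.

Suppose $C$ is acyclic, and let $C_+^k$ be a complement of $\Ker\partial$ in $C^k$.
Give $C^k_+$ and $C^k/C^k_+$ volume elements whose product is that of $C^k$. The
cohomological Turaev torsion \cite[\S9.2]{FT} is
\begin{equation}\label{E:tau}
  \tau(E)=\pm\prod_k\det\big(\partial:C_+^k\to C^{k+1}/C_+^{k+1}\big)^{(-1)^k},
\end{equation}
with the sign fixed by a cohomological orientation $\gro$. It does not depend on
the triangulation, and $\tau(E\oplus E')=\pm\tau(E)\tau(E')$. The function
$\TTur_\alpha(\eps,\gro)=\tau(E_\alpha)$ is regular and non-zero on the set of
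acyclic representations.

For $z\in H_1(M,\ZZ)$ let $\detE(z)$ be the determinant of the parallel transport
along $z$. In the notation of \cite{BK1},
$\det_{E_\alpha}(z)=e^{2\pi i\langle\Arg_\alpha,z\rangle}$. Let
$c(\eps)\in H_1(M,\ZZ)$ be the characteristic class of $\eps$ \cite[\S5.2]{FT}. Let
$L(p)$ be the Hirzebruch $L$-form of $g$, and fix $\hL\in H_1(M,\ZZ)$ with
\[
  \int_{\hL}\omega=\int_M\omega\wedge L(p)\qquad\text{for all closed 1-forms }\omega.
\]
Such a class exists: if $\omega$ has integer periods, the right hand side is the
signature of a dual hypersurface. For $m\equiv3\pmod4$ we take $\hL=0$.

\subsubsection*{Duality}
Poincar\'e duality for the torsion \cite[Th.~7.2]{FT}, a purely combinatorial
statement, gives for acyclic $E$
\begin{equation}\label{E:duality}
  \tau(E^*)=\pm\detE\big(c(\eps)\big)^{-1}\,\tau(E).
\end{equation}

\subsubsection*{The Atiyah-Patodi-Singer formula}
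Let $\Delta^M$ be the Hodge Laplacian on scalar forms. For a closed 1-form $\omega$,
acting by exterior multiplication, let $\beta(\omega)$ be the coefficient of
$t^{-1/2}$ in the trace of $(J\omega+\omega J)e^{-t\Delta^M}$ on even forms. Then
\begin{equation}\label{E:APS}
  2i\sqrt\pi\,\beta(\omega)=\int_M\omega\wedge L(p).
\end{equation}
Indeed, by linearity we may assume that $\omega$ is imaginary. Then
$\Be(d+u\omega)$ is self-adjoint, and its reduced $\eta$-invariant is smooth in $u$
modulo $\ZZ$. The derivative at $u=0$ is $-\beta(\omega)/\sqrt\pi$ by the variation
formula \cite{APS3,BF}. It is $-\frac1{2\pi i}\int_M\omega\wedge L(p)$ by the index
theorem \cite{APS1} for the twisted signature operator on $M\times[0,u]$. (To check
the constant, take $M=\RR/\ZZ\times X^{4k}$ and $\omega=dx$. Both sides of
\eqref{E:APS} are then the signature of $X$.)

\subsubsection*{The Cheeger-M\"uller theorem}
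By \cite{Ch,Mu},
\begin{equation}\label{E:CM}
  \TRS(\n_\alpha)=|\tau(E_\alpha)|\qquad\text{for }\alpha\in\Rep_0^u.
\end{equation}

\subsection{The comparison theorem}\label{SS:statement}
Let $V'$ be the union of the connected components of $V_g$ which meet $\Rep_0^u$.
Since $\Rep$ is locally connected, $V'$ is an open neighborhood of $\Rep_0^u$.

\begin{Thm}
Let $\eps$ be an Euler structure and $\gro$ a cohomological orientation of $M$.
\begin{enumerate}
\item The function
\[
  \Phi(\alpha)=\Big(\frac{T_\alpha}{\TTur_\alpha(\eps,\gro)}\Big)^2\,
  e^{2\pi i\langle\Arg_\alpha,\,c(\eps)+\hL\rangle}
\]
is locally constant on $V_g$.
\item The function $e^{-2\pi i\langle\Arg_\alpha,\,c(\eps)+\hL\rangle}$ has a
holomorphic square root on $V'$. If $f_{\eps,\gro}$ is any such root and
$\mathcal C$ is a component of $V'$, then for some $\phi_{\mathcal C}\in\RR$
\begin{equation}\label{E:main}
  \frac{T_\alpha}{\TTur_\alpha(\eps,\gro)}
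  =e^{i\phi_{\mathcal C}}\,f_{\eps,\gro}(\alpha),\qquad\alpha\in\mathcal C.
\end{equation}
\end{enumerate}
\end{Thm}

Part (2) is the theorem announced in \cite{BK1}, with the function $f_{\eps,\gro}$
computed in \cite[\S14]{BK2}. The proof occupies
\S\S\ref{SS:local}--\ref{SS:proof}.

\begin{Rem}\label{R:sign}
In \eqref{E:T} we follow \cite{BK2}, whereas \cite{BK1} has $\Det(B^-)$ in the
denominator. The theorem covers both conventions. The operator $B$ maps
$\Omega_\pm^k$ to $\Omega_\pm^{m\mp1-k}$. If $m\equiv1\pmod4$, then $B^-$ exchanges
distinct degrees in pairs. So it is conjugate to $-B^-$, and the conventions agree.
If $m\equiv3\pmod4$, the same applies to $B^+$, and
$\Det(B^+)/\Det(B^-)=\Detgr(-\Be)$. This is the graded determinant for the opposite
orientation of $M$, for which $\tau$, $c(\eps)$ and $\hL=0$ are the same.
\end{Rem}

\subsection{Operators supported near the diagonal}\label{SS:local}
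By an \emph{operator} we now mean a continuous linear map from smooth forms to
currents, that is, a distributional kernel on $M\times M$. If $A$ is an operator and
$Q$ has a smooth kernel, then $\Tr(AQ)$ is defined by pairing the two kernels.
Integration by parts gives $\Tr(DAQ)=\Tr(AQD)$ for every differential operator $D$.
Since $e^{-t\Delta}$ commutes with $\n$, it follows that
\begin{equation}\label{E:cyclic}
  \Str\big([\n,A]\,e^{-t\Delta}\big)=0.
\end{equation}

Fix $\rho>0$ smaller than the injectivity radius, and let $U\subset M\times M$ be the
set of pairs at distance less than $\rho$. An operator on scalar forms is
\emph{short} if its kernel has compact support in $U$.

Let $(F,\n)$ be a flat bundle. For $(x,y)\in U$ let $\Pi(x,y):F_y\to F_x$ be the
parallel transport along the shortest geodesic. By flatness, $\Pi$ is parallel in
both variables. For a short operator $A$ let $A^F$ be the operator on
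$\Omega^\bullet(M,F)$ with kernel $A(x,y)\otimes\Pi(x,y)$. In a parallel local frame
$\n=d\otimes1$ and $\Delta=\Delta^M\otimes1$. Hence
\begin{equation}\label{E:twist}
  [\n,A^F]=[d,A]^F,\qquad \Delta A^F=(\Delta^MA)^F.
\end{equation}

\begin{Lem}\label{L:local}
Let $A$ be short, let $b$ be a smooth endomorphism of $\Lambda T^*M\otimes F$, and
let $\tr b$ be its trace over $F$. Then, as $t\to0$,
\[
  \Tr\big(b\,A^Fe^{-t\Delta}\big)
  =\Tr\big((\tr b)\,A\,e^{-t\Delta^M}\big)+O(t^\infty).
\]
\end{Lem}

\begin{proof}
Choose a function in $C_c^\infty(U)$ equal to $1$ near the diagonal and near the
transposed support of the kernel of $A$. Multiply the kernel of $e^{-t\Delta^M}$ by
it, and call the resulting short operator $Q_t$. Away from the diagonal the heat
kernel is $O(t^\infty)$ with all its derivatives. By \eqref{E:twist}, the kernel of
$S_t=(\partial_t+\Delta)Q_t^F$ is therefore $O(t^\infty)$ in $C^\infty$. Since
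$Q_t^F\to1$ as $t\to0$, Duhamel's formula gives
\[
  Q_t^F-e^{-t\Delta}=\int_0^te^{-(t-t')\Delta}S_{t'}\,dt'.
\]
The heat semigroup is bounded on each Sobolev space uniformly for $t\le1$, so this
kernel is also $O(t^\infty)$ in $C^\infty$. We may thus replace $e^{-t\Delta}$ by
$Q_t^F$. The two traces then coincide, because $\Pi(x,y)\Pi(y,x)=1$.
\end{proof}

\begin{Lem}\label{L:homotopy}
Let $A$ be a short operator of degree $0$ which commutes with $d$ and annihilates the
constant functions. Then $A=[d,h]$ for a short operator $h$ of degree $-1$.
\end{Lem}

\begin{proof}
Identify short operators with compactly supported currents in $U$ by
\[
  k_A(p_1^*\nu\wedge p_2^*\mu)=\int_MA\nu\wedge\mu,
\]
where $p_1,p_2$ are the projections. By Stokes' formula,
$k_A\circ d=-(-1)^{\deg A}\,k_{[d,A]}$. So in our case $k_A$ is an $m$-dimensional
cycle. By de Rham's theorem \cite[Ch.~IV]{dR}, the homology of compactly supported
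currents in $U$ is dual to $H^\bullet(U,\CC)$. As $U$ deformation retracts onto the
diagonal, $H^m(U,\CC)$ is spanned by $p_2^*\mathrm{vol}$. But
$k_A(p_2^*\mathrm{vol})=\int_M(A1)\,\mathrm{vol}=0$. Hence $k_A=k_h\circ d$ for some
short $h$ of degree $-1$.
\end{proof}

\subsection{Deformations with fixed determinant}\label{SS:Z}
The next proposition is the main step. Its first three steps compute the derivative
of $Z$ in terms of the complex $C$, and the last one identifies the result.

\begin{Prop}\label{P:Z}
Let $\n_u$ be a smooth family of admissible flat connections on a bundle $F$. If the
form $a=\dot\n\in\Omega^1(M,\End F)$ satisfies $\tr a=0$ for all $u$, then $Z/\tau^2$
does not depend on $u$.
\end{Prop}

\begin{proof}
\emph{Step 1: the derivative of $Z$.}
By definition, $\log Z$ is the derivative of $\Str(N\Delta^{-s})$ at $s=0$. We have
$\dot\Delta=[a,\n^\sharp]+J[a,\n^\sharp]J$. For large $\operatorname{Re}s$ put
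$X=[a,\n^\sharp]\Delta^{-s-1}$. Cyclicity of the trace and the relation
$N\n^\sharp=\n^\sharp(N-1)$ give
\[
  \Str X=0,\qquad \Str(NX)=\Str(a\n^\sharp\Delta^{-s-1}).
\]
Since $J$ is odd, $\Str(NJXJ)=-\Str\big((m-N)X\big)=\Str(NX)$. So (Z1) yields
\[
  \du\Str(N\Delta^{-s})=-2s\,\Str(aK\Delta^{-s}).
\]
If $\Str(aKe^{-t\Delta})$ has a limit as $t\to0$, then by (Z3) the function
$\Str(aK\Delta^{-s})$ continues to $\operatorname{Re}s>0$ and has the same limit as
$s\downarrow0$. Thus
\begin{equation}\label{E:dZ}
  \du\log Z=-2\lim_{t\to0}\Str(aKe^{-t\Delta}),
\end{equation}
provided that the limit exists.

\smallskip
\emph{Step 2: a second contraction.}
Take the triangulation so fine that each closed star has diameter less than $\rho$.
Then $\Pi(x,y)\Pi(y,z)=\Pi(x,z)$ whenever $x,y,z$ lie in one star. Let
$\{\varphi_v\}$ be a smooth partition of unity subordinate to the open stars of the
vertices. The Whitney form \cite[Ch.~IV, \S27]{Wh} of $\sigma=[v_0,\dots,v_k]$ is
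\[
  w_\sigma=k!\sum_{j=0}^k(-1)^j\varphi_{v_j}\,d\varphi_{v_0}\wedge\dots\wedge
  \widehat{d\varphi_{v_j}}\wedge\dots\wedge d\varphi_{v_k}.
\]
It is supported in the open star of $\sigma$, it has integral $1$ over $\sigma$, and
$\sigma\mapsto w_\sigma$ takes the coboundary to $d$. Hence the formulas
\[
  (R\omega)_\sigma=\int_\sigma\Pi(b_\sigma,\cdot)\,\omega,\qquad
  Wc=\sum_\sigma w_\sigma\otimes\Pi(\cdot,b_\sigma)\,c_\sigma
\]
define chain maps $R:\Omega\to C$ and $W:C\to\Omega$ with $RW=1$. In particular,
$RKW$ contracts $C$, so $C$ is acyclic.

We have $WR=P^F$, where $P\omega=\sum_\sigma(\int_\sigma\omega)\,w_\sigma$. The
operator $P$ is short, it commutes with $d$, and $P1=\sum_v\varphi_v=1$. By
Lemma~\ref{L:homotopy} and \eqref{E:twist}, there is a short $h$ with
$[\n,h^F]=1-WR$. Let $\kappa:C\to C$ vanish on $C_+$ and invert
$\partial:C_+\to\Ker\partial$, so that $[\partial,\kappa]=1$. Then
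\[
  H=h^F+W\kappa R\qquad\text{satisfies}\qquad[\n,H]=1.
\]

\smallskip
\emph{Step 3: change of contraction.}
Differentiating $\n^2=0$ gives $[\n,a]=0$. Since $K$ acts on currents, the operator
$aKH$ is defined, and $[\n,aKH]=aK-aH$ by \eqref{E:K}. So \eqref{E:cyclic} gives
\[
  \Str(aKe^{-t\Delta})=\Str(aHe^{-t\Delta})
  =\Str(a\,h^Fe^{-t\Delta})+\Str_C(Re^{-t\Delta}aW\kappa).
\]
The first term on the right is $O(t^\infty)$ by Lemma~\ref{L:local}, because
$\tr a=0$. The second is a finite-dimensional supertrace, and
$e^{-t\Delta}\omega\to\omega$ in $C^\infty$ for each smooth form $\omega$. Hence the
limit in \eqref{E:dZ} exists, and
\begin{equation}\label{E:dZ2}
  \du\log Z=-2\Str_C(RaW\kappa).
\end{equation}

\smallskip
\emph{Step 4: the derivative of $\tau$.}
Since $\tr a=0$, the connection on $\det F$ does not depend on $u$. Neither, then, do
the volume elements of the $C^k$. Locally in $u$ we may keep $C_+$ fixed, and
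\eqref{E:tau} gives
\[
  \du\log\tau=\Str_C(\kappa\dot\partial)=-\Str_C(\dot\partial\kappa).
\]
From $\partial=R\n W$ and $RW=1$ we get
\[
  \dot\partial=RaW+\dot RW\partial+\partial R\dot W=RaW+[\partial,R\dot W].
\]
As $[\partial,\kappa]=1$, we have
$\Str_C([\partial,R\dot W]\kappa)=-\Str_C(R\dot W)$. The diagonal block of $R\dot W$
at $\sigma$ is
\[
  \int_\sigma w_\sigma\;\Pi(\cdot,b_\sigma)^{-1}\dot\Pi(\cdot,b_\sigma).
\]
Its trace is zero, since $\det\Pi$ does not depend on $u$. Therefore
$\du\log\tau=-\Str_C(RaW\kappa)$, which is one half of \eqref{E:dZ2}.
\end{proof}

\subsection{Variation of the factor $Y$}\label{SS:Y}
Lemma~\ref{L:local} reduces the variation of $Y$ to the case of the trivial line
bundle.

\begin{Prop}\label{P:Y}
For any smooth family $\n_u$ of admissible flat connections on $E$, the product
$Y\cdot\detE(\hL)$ does not depend on $u$.
\end{Prop}

\begin{proof}
Let $a=\dot\n$. The form $\omega=\tr a$ is closed, since $[\n,a]=0$. By (Z1) and
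\eqref{E:minus},
\[
  \du\big(\zeta(s,\Be)-\zeta(s,-\Be)\big)
  =-s\,(1-e^{-i\pi s})\Tr\big(\dot B_{\even}\Delta^{-(s+1)/2}\big).
\]
Here $\dot B=Ja+aJ$ is a bundle endomorphism. By Lemma~\ref{L:local} with $A=1$, the
coefficient of $t^{-1/2}$ in $\Tr(\dot B_{\even}e^{-t\Delta})$ is $\beta(\omega)$. By
(Z2) and (Z3), the trace in the last display therefore has at most a simple pole at
$s=0$, with residue $2\beta(\omega)/\sqrt\pi$. Using \eqref{E:APS}, we obtain
\[
  \du\log Y=i\pi\cdot\frac{2\beta(\omega)}{\sqrt\pi}=\int_{\hL}\omega .
\]
The connection on $\det E$ has derivative $\omega$, so
$\du\log\detE(\hL)=-\int_{\hL}\omega$.
\end{proof}

\subsection{Proof of the comparison theorem}\label{SS:proof}
Write $E=E_\alpha$. By Lemma~\ref{L:factor} and \eqref{E:duality}, the function $\Phi$
is continuous on $V_g$ and
\begin{equation}\label{E:Phi}
  \Phi=\pm e^{2i\psi}\cdot\frac{Z(E)}{\tau(E)\tau(E^*)}\cdot Y(E)\detE(\hL).
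\end{equation}
In parallel frames $\Delta$ is the real symmetric operator $\Delta^M\otimes1$. So the
operators $\Delta_k$ of $E$ and of $E^*$ are transposes of each other for the bilinear
pairing $\int_M\langle\nu\wedge*\mu\rangle$, and they have the same eigenvalues with
the same algebraic multiplicities. Hence $F=E\oplus E^*$ is admissible, and
\[
  \Big(\frac{Z(E)}{\tau(E)\tau(E^*)}\Big)^2=\frac{Z(F)}{\tau(F)^2}.
\]

By \S\ref{SS:operator}, a smooth path in $V_g$ is given locally by a smooth family of
connections on one bundle $E$. If its derivative is $a$, then the derivative of the
induced family on $F$ is $a\oplus(-a^{\top})$, which has trace zero.
Propositions~\ref{P:Z} and~\ref{P:Y} and formula \eqref{E:Phi} show that $\Phi^2$ is
constant along the path. By continuity, so is $\Phi$.

Any two points of a connected open subset of an algebraic set are joined in it by a
semi-algebraic path, and such a path is smooth at all but finitely many points
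\cite[Ch.~2]{BCR}. Since $\Phi$ is continuous, it is constant on each component of
$V_g$. This proves (1).

A component $\mathcal C$ of $V'$ contains a unitary representation. At this point
$|\Phi|=1$, by Lemma~\ref{L:factor} and \eqref{E:CM}. Hence $\Phi=e^{2i\phi}$ on
$\mathcal C$ with $\phi\in\RR$. The continuous function
$e^{-i\phi}\,T_\alpha/\TTur_\alpha(\eps,\gro)$ is then a square root of the
non-vanishing holomorphic function
$e^{-2\pi i\langle\Arg_\alpha,\,c(\eps)+\hL\rangle}$, so it is holomorphic. Any
holomorphic square root on $\mathcal C$ agrees with it up to sign. This gives
\eqref{E:main} with $\phi_{\mathcal C}=\phi$ or $\phi+\pi$, and proves (2).\qed

\subsection{Application: holomorphy and the phase of the Turaev torsion}
By part (1) of the theorem, $T_\alpha$ is locally a continuous square root of a
non-vanishing regular function. Hence \emph{$T_\alpha$ is holomorphic on all of $V_g$,
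including the singular points}.

Part (1) also shows that the quotient of the graded determinants for two metrics $g$
and $g'$ is locally constant on $V_g\cap V_{g'}$. Near $\Rep_0^u$ the metric anomaly is
therefore the same as on $\Rep_0^u$. There, by Lemma~\ref{L:factor} and \eqref{E:CM},
it is the classical anomaly of the $\eta$-invariant.

Finally, let $\alpha\in\mathcal C$ be unitary and let $\eta_\alpha$ be its
$\eta$-invariant. Lemma~\ref{L:factor}, \eqref{E:CM} and \eqref{E:main} give
\[
  \frac{\TTur_\alpha(\eps,\gro)}{|\TTur_\alpha(\eps,\gro)|}
  =e^{i(\psi-\phi_{\mathcal C})}\,e^{-i\pi\eta_\alpha}\,f_{\eps,\gro}(\alpha)^{-1}.
\]
This is the relation from which Braverman and Kappeler derive their extension of
Farber's theorem \cite{Fa} on the sign of the absolute torsion.

\end{document}
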